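\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf A Short Proof of the Large-Data Stability of Viscous Contact
and Rarefaction Waves for the Compressible Navier-Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Wang proved that, for the one-dimensional compressible Navier-Stokes
system with any adiabatic exponent $\gamma>1$, a sufficiently weak viscous contact
wave, alone or combined with rarefaction waves, is stable under $H^1$ perturbations
of any prescribed size. We give a short, self-contained proof. Both bounds on the
specific volume come from one damped linear ordinary differential equation. Both
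bounds on the temperature come from one Gronwall inequality on time intervals of
length one.

\medskip
\noindent{\it Key words and phrases:} viscous contact wave, rarefaction wave,
compressible Navier-Stokes system, large perturbation, effective viscous flux
\end{abstract}

\section{Introduction}

In Lagrangian coordinates, the one-dimensional flow of a viscous, heat-conducting,
ideal polytropic gas is governed by
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\mu\Big(\frac{u_x}{v}\Big)_x,\\
&\Big(c_\nu\theta+\frac{u^2}{2}\Big)_t+(pu)_x
 =\Big(\kappa\frac{\theta_x}{v}+\mu\frac{uu_x}{v}\Big)_x,
\end{aligned}
\right.
\qquad x\in\mathbb R,\ t>0.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature
$\theta>0$. The pressure is $p=R\theta/v$ and the entropy is
$s=R\ln v+c_\nu\ln\theta$, with $c_\nu=R/(\gamma-1)$. The numbers $\mu,\kappa,R>0$
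and $\gamma>1$ are constants. We prescribe
\begin{equation}\label{initial}
(v,u,\theta)(x,0)=(v_0,u_0,\theta_0)(x),\qquad
(v,u,\theta)(\pm\infty,t)=z_\pm:=(v_\pm,u_\pm,\theta_\pm),
\end{equation}
where $v_\pm,\theta_\pm>0$.

For $z_+=z_-$, the theory of large solutions goes back to Kazhikhov and Shelukhin
\cite{Ka,KS}. Bounds independent of time were found by Jiang \cite{J1,J2} for $v$
and by Li and Liang \cite{LL} for $\theta$. For $z_+\ne z_-$, one expects the
solution to approach a viscous version of the Riemann solution of the Euler system.
For small perturbations of shock-free patterns, see \cite{MN86} on rarefaction
waves, \cite{HMS,HMX,HXY} on contact waves, and Huang, Li and Matsumura \cite{HLM}
on their superposition. Large perturbations were first treated for $\gamma$ near
$1$ \cite{Hong,HZ,NYZ}, and Huang and Wang \cite{HW} removed that restriction.

The proof in \cite{HW} combines the heat kernel estimates of \cite{HLM}, the
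representation formulas of Jiang and of Kazhikhov, and the truncated energy
estimates of \cite{LL}. Peng, Shi and Wu \cite{PSW} follow this scheme and let the
admissible wave strength depend on fewer norms of the data. Wang and Zhang \cite{WZ}
extend it to temperature-dependent coefficients. Li and Liu \cite{LiLiu} build on
\cite{HW} to obtain the optimal decay rate for a single contact wave. Our purpose is
to prove the two theorems of \cite{HW} by a much shorter route. We do not treat
these later refinements.

\medskip
We begin with the viscous contact wave of \cite{HMX,HXY}. Suppose that
\begin{equation}\label{RH}
u_-=u_+,\qquad \frac{R\theta_-}{v_-}=\frac{R\theta_+}{v_+}=:p_+ .
\end{equation}
After adding a constant to $u$, we have $u_\pm=0$. The problem
\begin{equation}\label{diffusion}
\Theta_t=\alpha\Big(\frac{\Theta_x}{\Theta}\Big)_x,\qquad
\Theta(\pm\infty,t)=\theta_\pm,\qquad
\alpha=\frac{\kappa p_+(\gamma-1)}{\gamma R^2},
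\end{equation}
has a unique positive solution depending only on $\xi=x/\sqrt{1+t}$ \cite{HL}.
The viscous contact wave is
\begin{equation}\label{contact}
(V,U,\Theta)=\Big(\frac{R\Theta}{p_+},\
\frac{\kappa(\gamma-1)}{\gamma R}\frac{\Theta_x}{\Theta},\ \Theta\Big).
\end{equation}
For this profile, and for the composite one below, we write
$(\phi,\psi,\zeta)=(v-V,u-U,\theta-\Theta)$.

\begin{theorem}[Viscous contact wave]\label{theorem1}
Fix $z_-$. For every $m\ge1$ there is $\delta_0(m)>0$ with the following property.
Let \eqref{RH} hold with $\delta:=|\theta_+-\theta_-|\le\delta_0(m)$, let
$(V,U,\Theta)$ be given by \eqref{contact}, and let
\begin{equation}\label{data}
v_0,\ \theta_0\ge m^{-1},\qquad \|(\phi,\psi,\zeta)(\cdot,0)\|_{H^1}\le m .
\end{equation}
Then \eqref{ns}--\eqref{initial} has a unique global solution with
\begin{equation}\label{class}
\begin{gathered}
(\phi,\psi,\zeta)\in C([0,\infty);H^1),\\
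\phi_x\in L^2(0,\infty;L^2),\qquad (\psi_x,\zeta_x)\in L^2(0,\infty;H^1).
\end{gathered}
\end{equation}
Both $v$ and $\theta$ stay between two positive constants, and
\begin{equation}\label{limit}
\lim_{t\to\infty}\ \sup_{x\in\mathbb R}|(\phi,\psi,\zeta)(x,t)|=0 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{HW} the size of the data is described by a function $m(\delta)$ that tends
to infinity as $\delta\to0$. To obtain it, arrange that $\delta_0(k)$ decreases to
$0$ along the integers and put $m(\delta)=\max\{k:\delta\le\delta_0(k)\}$.
The same applies to Theorem \ref{theorem2}.
\end{remark}

Next we add rarefaction waves. The acoustic speeds and the rarefaction curves
through $z_\pm$ are
\begin{gather*}
\lambda_\pm(v)=\pm\big(\gamma R\theta_\pm v_\pm^{\gamma-1}v^{-\gamma-1}\big)^{1/2},\\
\mathcal R_\pm(v)=\Big(v,\ u_\pm-\int_{v_\pm}^v\lambda_\pm(v')\,dv',\
\theta_\pm(v_\pm/v)^{\gamma-1}\Big).
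\end{gather*}
For $z_+$ near $z_-$, we write $z_+\in R_1CR_3(z_-)$ if the Riemann solution
consists of a 1-rarefaction, a contact discontinuity and a 3-rarefaction, any of
which may be trivial. Its intermediate states are then
$z_\pm^m=\mathcal R_\pm(v_\pm^m)$ with $v_\pm^m\ge v_\pm$. They have the same
pressure and the same velocity, which we normalize to be $0$. They also satisfy
$|z_\pm^m-z_-|\le C|z_+-z_-|$; see \cite{Sm}.

As in \cite{MN86}, let $w_\pm$ solve
\begin{equation}\label{burgers}
w_t+ww_x=0,\qquad w(x,0)=w_0(x):=\frac{w_r+w_l}{2}+\frac{w_r-w_l}{2}\tanh x,
\end{equation}
where $(w_l,w_r)$ is $(\lambda_-(v_-),\lambda_-(v_-^m))$ for $w_-$ and
$(\lambda_+(v_+^m),\lambda_+(v_+))$ for $w_+$. The smooth rarefaction waves
\begin{equation}\label{rare}
Z_\pm^r=\mathcal R_\pm(V_\pm^r),\qquad \lambda_\pm(V_\pm^r)=w_\pm,
\end{equation}
are isentropic solutions of the Euler system. Let $Z^{cd}$ be the viscous contact
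wave joining $z_-^m$ to $z_+^m$, and set
\begin{equation}\label{ansatz}
(V,U,\Theta)=Z_-^r+Z^{cd}+Z_+^r-z_-^m-z_+^m .
\end{equation}

\begin{theorem}[Composite waves]\label{theorem2}
Fix $z_-$. For every $m\ge1$ there is $\delta_0(m)>0$ with the following property.
If $z_+\in R_1CR_3(z_-)$, $\delta:=|z_+-z_-|\le\delta_0(m)$, and \eqref{data} holds
for the profile \eqref{ansatz}, then all the conclusions of Theorem \ref{theorem1}
hold for this profile.
\end{theorem}

\begin{remark}
The three waves are assumed in \cite{HW} to have comparable strengths.
As in \cite{WZ}, this is not needed here.
\end{remark}

The proof has three ingredients. We describe each together with its sources.

\emph{The temperature.} This is the main simplification. In \cite{HW} the upper
bound needs a twenty-term identity for $(\zeta-\Theta)_+$, an $L^4$ estimate for
$\psi$, and second-order estimates that track powers of $\max\theta$. The lower
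bound is then deduced from the large-time behavior. We use none of these steps. With
$\tau=\mu u_x/v-p+R\Theta/V$, we show that
\[
Y=(\sup\theta)^2+\sup\theta^{-1}+\int v\tau^2\,dx
\]
satisfies $Y'\le CKY$, where $K$ has bounded integrals over unit time intervals.
Every such interval contains a time at which the entropy dissipation, and hence $Y$,
is bounded. Up to the term $R\Theta/V$, $\tau$ is the effective viscous flux
\cite{Hoff}; for its use in one-dimensional Lagrangian coordinates see
\cite{JLi,LX}. Restarting from a good time is the idea of the uniform Gronwall lemma
\cite{Te}, and the maximum principle for $1/\theta$ is classical \cite{AKM}.

\emph{The specific volume.} We use the integrating factor of \cite{KS}, on unit
space intervals as in \cite{J1,Ka}, and normalize the resulting unknown to have
mean one. Its damping rate is then a weighted mean of $\theta$, bounded above and
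below at every time, as happens on a bounded domain \cite{AKM}. This replaces two
representation formulas and the separate treatment of small and large times.

\emph{The waves.} Their effect is controlled by a space-time estimate with weight
$(1+t+x^2)^{-1}$. It is a variant of the Gaussian estimate of \cite{HLM}, from
which we take the splitting into an entropy part and an acoustic part, and the form
of the acoustic multiplier. In logarithmic variables it is short enough to prove in
full. As in \cite{WZ}, the a priori assumption includes the dissipation integral,
so the entropy estimate is not coupled to an estimate of $\phi_x$.

\medskip
Section 2 lists four properties of the elementary waves. Section 3 proves Theorem
\ref{theorem1} from these properties alone, and Section 4 checks that they survive
superposition. Beyond the construction of the profiles, the only result on
\eqref{ns} that we quote is local existence and uniqueness.

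\medskip
\emph{Notations.} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of
$L^2(\mathbb R)$ and $L^\infty(\mathbb R)$, $\int$ for $\int_{\mathbb R}dx$, and
$\iint$ for $\int_0^T\!\int_{\mathbb R}dx\,dt$. The positive constants $c,C$ depend
only on $\mu,\kappa,R,\gamma,v_-,\theta_-$ and $m$. The strength $\delta\le1$ is
always small. The inequality $\|g\|_\infty^2\le\|g\|\|g_x\|$ is used without comment.

\section{Preliminaries}

For a profile $Z=(V,U,\Theta)$ put
\begin{gather*}
P=\frac{R\Theta}{V},\qquad S=R\ln V+c_\nu\ln\Theta,\qquad
\Gamma=|Z_x|+|Z_{xx}|+|Z_t|,\\
F=\mu\Big(\frac{U_x}{V}\Big)_x-U_t-P_x,\qquad
G=\frac{\kappa}{\Theta}\Big(\frac{\Theta_x}{V}\Big)_x+\frac{\mu U_x^2}{V\Theta}-S_t .
\end{gather*}
Thus $F$ and $G$ are the errors in the momentum and entropy equations. Let
\[
\omega(x,t)=\frac1{1+t+x^2},\qquad \ell(t)=\min\Big\{\delta,\frac1{1+t}\Big\},
\]
and note that $\int_0^\infty\ell^2dt\le2\delta$ and
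$\int_0^\infty\ell^{4/3}dt\le4\delta^{1/3}$. The four properties we need are
\begin{align}
&V_t=U_x,\qquad |Z-(v_-,0,\theta_-)|\le C\delta,\label{P1}\\
&U_x\ge-C\delta\omega,\qquad |S_t|\le C\delta\omega,\label{P2}\\
&\Gamma\le C\big(\delta\sqrt{1+t}\,\omega+\ell\big),\qquad
 \|\Gamma\|\le C\delta,\label{P3}\\
&\|(F,G)\|_{L^1}+\|(F,G)\|\le C\ell .\label{P4}
\end{align}

\begin{lemma}\label{lem-contact}
A viscous contact wave whose end states are within $C\delta$ of $(v_-,0,\theta_-)$
satisfies \eqref{P1}--\eqref{P4}.
\end{lemma}

\begin{proof}
By \eqref{diffusion}, $j(\xi)=(\ln\Theta)'(\xi)$ solves $2\alpha j'=-\xi\Theta j$.
So $j$ has one sign, $\Theta$ lies between its limits, and
$|j(0)|e^{-C\xi^2}\le|j|\le|j(0)|e^{-c\xi^2}$. Since $|\int j\,d\xi|\le C\delta$,
we get $|j(0)|\le C\delta$. Differentiating the equation for $j$ gives, for
$\pm x\ge0$,
\begin{equation}\label{gauss}
|\Theta-\Theta(\pm\infty)|+\sum_{k=1}^3(1+t)^{k/2}|\partial_x^k\Theta|
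\le C\delta e^{-c\xi^2}.
\end{equation}
By \eqref{diffusion} and \eqref{contact}, $V_t=U_x$, $P$ is constant and
$G=\mu U_x^2/(V\Theta)$. Hence
\[
(1+t)^{1/2}\Gamma+(1+t)|(U_x,S_t)|+(1+t)^{3/2}|(F,G)|\le C\delta e^{-c\xi^2}.
\]
It remains to note that $e^{-c\xi^2}\le C(1+t)\omega$ and $\delta/(1+t)\le\ell$.
\end{proof}

The next computation is also standard; compare \cite{MN86,WZ}.

\begin{lemma}\label{lem-rare}
The rarefaction waves \eqref{rare} satisfy \eqref{P1}--\eqref{P4}.
\end{lemma}

\begin{proof}
On the characteristic $x=x_0+tw_0(x_0)$ of \eqref{burgers},
\begin{equation}\label{char}
w=w_0(x_0),\quad w_x=\frac{w_0'(x_0)}{1+tw_0'(x_0)},\quad
|w_{xx}|=\frac{|w_0''(x_0)|}{(1+tw_0'(x_0))^3}\le2w_x .
\end{equation}
Thus $0\le w_x\le C\ell$ and $\|w_x\|_{L^1}\le C\delta$. Like $w_0'$, the function
$w_x$ first increases and then decreases, so
$\|w_{xx}\|_{L^1}=2\|w_x\|_\infty\le C\ell$. The Euler equations give $V_t=U_x$,
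$U_t+P_x=0$ and $S_t=0$. Together with \eqref{rare}, this yields
\[
U_x=\frac{2Vw_x}{\gamma+1}\ge0,\qquad \Gamma\le Cw_x,\qquad
|(F,G)|\le C(|w_{xx}|+w_x^2),
\]
and the lemma follows.
\end{proof}

Let $X([t_0,t_1])$ be the class of $(v,u,\theta)$ with
\[
(\phi,\psi,\zeta)\in C([t_0,t_1];H^1),\quad (\psi,\zeta)\in L^2(t_0,t_1;H^2),\quad
\inf v>0,\quad\inf\theta>0 .
\]
Solutions in this class have $\phi_t\in L^2(t_0,t_1;H^1)$ and
$\psi_t,\zeta_t\in L^2(t_0,t_1;L^2)$. We use the standard local theory
(see \cite{AKM,HMS}) in the following form.

\begin{lemma}\label{lem-local}
If $v,\theta\ge L^{-1}$ and $\|(\phi,\psi,\zeta)\|_{H^1}\le L$ at a time $t_0\ge0$,
then \eqref{ns} has a unique solution in $X([t_0,t_0+T_L])$ with these data. The
time $T_L>0$ depends on the data and on $t_0$ only through $L$.
\end{lemma}

We also need the weak maximum principle.

\begin{lemma}\label{lem-max}
For a solution in $X([0,T])$, let $z$ be $\theta$ or $1/\theta$. If
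$c_\nu z_t-\kappa(z_x/v)_x\le c_\nu g(t)$ with $0\le g\in L^1(0,T)$, then
\[
\|z(t)\|_\infty\le\|z(t_0)\|_\infty+\int_{t_0}^tg\,dt',\qquad 0\le t_0\le t\le T.
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$ let
$\tilde z=(z-\|z(t_0)\|_\infty-\varepsilon-\int_{t_0}^tg\,dt')_+$. It vanishes at
$t=t_0$. It also vanishes for large $|x|$, because $z(\pm\infty,t)$ does not depend
on $t$. Testing the inequality with $\tilde z$ gives
$\frac d{dt}\|\tilde z\|^2\le0$, so $\tilde z=0$.
\end{proof}

\section{Proof of Theorem \ref{theorem1}}

The estimates of this section use the profile only through
\eqref{P1}--\eqref{P4}. Put
\[
a=\ln\frac vV,\qquad b=\ln\frac\theta\Theta,\qquad W=(a,\psi,b),\qquad
\Lambda=|W_x|+\Gamma|W| .
\]
The perturbations of the entropy and of the logarithm of the pressure are
\[
h=s-S=Ra+c_\nu b,\qquad q=\ln\frac pP=b-a=\frac h{c_\nu}-\gamma a .
\]
The linear map $W\mapsto(h,q,\psi)$ is invertible.

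The constant in a symbol $O(\cdot)$ may depend on positive upper and lower bounds
for $v$ and $\theta$, but not otherwise on the solution. From $\phi=V(e^a-1)$,
$\zeta=\Theta(e^b-1)$ and $p-P=P(e^q-1)$ we get
\begin{equation}\label{convert}
\big(\phi_x,\ \zeta_x,\ (p-P)_x\big)=(va_x,\ \theta b_x,\ pq_x)+O(\Gamma|W|).
\end{equation}
Given such bounds, the $H^1$ norms of $W$ and $(\phi,\psi,\zeta)$ are therefore
comparable. In particular, \eqref{data} gives $\|W(0)\|_{H^1}\le C$.

The entropy of a solution satisfies
\[
s_t=\Big(\frac{\kappa\theta_x}{v\theta}\Big)_x
+\frac{\kappa\theta_x^2}{v\theta^2}+\frac{\mu u_x^2}{v\theta}.
\]
Subtracting the equations of the profile, and using
$\theta_x/\theta=b_x+\Theta_x/\Theta$, we find
\begin{align}
&a_t=\frac{u_x}v-\frac{U_x}V=\frac{\psi_x-U_x(e^a-1)}{v}
 =\frac{\psi_x}v+O(\Gamma|W|),\label{eq-a}\\
&\psi_t+(p-P)_x=\mu a_{tx}+F,\label{eq-psi}\\
&h_t=A_x+B+G,\label{eq-h}
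\end{align}
where
\[
A=\frac{\kappa b_x}v+O(\Gamma|W|),\qquad
B=\frac{\kappa b_x^2}v+\frac{\mu\psi_x^2}{v\theta}+O(\Gamma\Lambda).
\]
For a solution in $X([0,T])$ define
\[
E(T)=\sup_{0\le t\le T}\|W(t)\|_{H^1}^2+\int_0^T\|W_x\|^2dt .
\]

\begin{proposition}[A priori estimates]\label{prop}
There is a constant $C_0$, depending only on $\mu,\kappa,R,\gamma,v_-,\theta_-$ and
$m$, with the following property. For every $M\ge1$ there is $\delta_1(m,M)>0$ such
that, if $\delta\le\delta_1$, every solution in $X([0,T])$ with \eqref{data} and
$E(T)\le M$ satisfies
\begin{equation}\label{apriori}
E(T)+\int_0^T\|(\phi_x,\zeta_x,\psi_{xx},\zeta_{xx},\psi_t,\zeta_t)\|^2dt\le C_0 .
\end{equation}
\end{proposition}

Let us deduce the theorem. We may assume $E(0)\le C_0$. Take $M=2C_0$ and
$\delta_0(m)=\delta_1(m,M)$. Since $E$ is continuous, $E(T)\le C_0$ as long as the
solution exists. This bounds $\|W\|_\infty$, and hence $v^{\pm1}$ and
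$\theta^{\pm1}$. By Lemma \ref{lem-local} the solution is global, and
\eqref{apriori} gives \eqref{class}. For $g=(\phi,\psi,\zeta)$, it also gives
\[
\int_0^\infty\|g\|_\infty^4dt\le C,\qquad
\|g(t)-g(t')\|_\infty^2\le C\|g(t)-g(t')\|\le C|t-t'|^{1/2}.
\]
So $\|g\|_\infty^4$ is integrable and uniformly continuous, which proves
\eqref{limit}.

We now prove the proposition in five lemmas, under its hypotheses. Constants $C_M$
may depend on $M$, while $c$ and $C$ do not. No constant depends on $T$ or $\delta$.
Since $\|W\|_\infty^2\le M$, the constants in $O(\cdot)$ are at most $C_M$.
H\"older's inequality gives
\begin{equation}\label{source}
\int_0^T\ell\|W\|_\infty dt\le
\Big(\int_0^T\ell^{4/3}dt\Big)^{3/4}\Big(\int_0^T\|W\|^2\|W_x\|^2dt\Big)^{1/4}
\le C_M\delta^{1/4}.
\end{equation}

\begin{lemma}\label{lem-weight}
If $\delta_1$ is small enough, then
\begin{equation}\label{weight}
\iint\big(\omega|W|^2+\Lambda^2\big)\le C_M,\qquad
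\iint\Gamma^2|W|^2\le C_M\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\iint\omega|W|^2$, which is finite. By \eqref{P3},
$\Gamma^2\le C(\delta^2\omega+\ell^2)$. Hence
\begin{equation}\label{LJ}
\iint\Gamma^2|W|^2\le C_M\delta(1+J),\qquad \iint\Lambda^2\le C_M(1+\delta J),
\end{equation}
and it suffices to bound $J$. The weight can be written in two ways:
\[
\omega=2\chi_t+(x\omega)_x=f_x,\qquad \chi=(1+t)\omega,\qquad
f=\frac1{\sqrt{1+t}}\arctan\frac x{\sqrt{1+t}} .
\]
Here $0\le\chi\le1$, $|x\omega|+|\chi_x|+|f_x|\le C\sqrt\omega$ and
$|f_t|\le C(1+t)^{-3/2}$. If $z$ is one of $\chi h$, $f\psi$, $fq$, then
$|z|\le C|W|$ and $|z_x|\le C(|W_x|+\sqrt\omega|W|)$. Also $|A|+|a_t|\le C_M\Lambda$
and $|W||B|\le C_M\Lambda^2$. So one integration by parts in \eqref{eq-psi} and
\eqref{eq-h}, together with \eqref{P4}, gives
\begin{equation}\label{test}
\Big|\int zh_t\Big|+\Big|\int z\big(\psi_t+(p-P)_x\big)\Big|\le C_MQ,
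\end{equation}
where $Q(t)=\int\Lambda(\Lambda+\sqrt\omega|W|)+\ell\|W\|_\infty$.

The first expression for $\omega$ controls $h$:
\begin{equation}\label{mode-h}
\int\omega h^2-2\frac d{dt}\int\chi h^2
=-4\int\chi hh_t-2\int x\omega hh_x\le C_MQ .
\end{equation}
The second controls $q$ and $\psi$. Since $q_t=h_t/c_\nu-\gamma a_t$,
\begin{align*}
\frac d{dt}\int fq\psi={}&\int f_tq\psi+\frac1{c_\nu}\int f\psi h_t
+\int fq\big(\psi_t+(p-P)_x\big)\\
&-\int f\big(\gamma\psi a_t+q(p-P)_x\big).
\end{align*}
By \eqref{convert} and \eqref{eq-a}, the last bracket is
$\frac\gamma v\psi\psi_x+pqq_x+O(\Gamma|W|^2)$. Integrating by parts, and using
$(v_x,p_x)=O(\Gamma+|W_x|)$, we see that the second line equals
\[
\frac12\int\omega\Big(\frac\gamma v\psi^2+pq^2\Big)
+\int f\,O\big((\Gamma+|W_x|)|W|^2\big).
\]
Now $|f|\Gamma\le C\delta\omega+C(1+t)^{-3/2}$ by \eqref{P3}, and
\[
\int|f||W_x||W|^2\le C_M(1+t)^{-1/2}\|W_x\|^{3/2}\le C_M\big(Q+(1+t)^{-2}\big).
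\]
With \eqref{test}, this yields
\begin{equation}\label{mode-q}
\int\omega\Big(\frac\gamma v\psi^2+pq^2\Big)-2\frac d{dt}\int fq\psi
\le C_M\Big(Q+\delta\int\omega|W|^2+(1+t)^{-3/2}\Big).
\end{equation}
Add \eqref{mode-h} and \eqref{mode-q} and integrate in time. By \eqref{source},
\eqref{LJ} and Young's inequality,
\[
J\le C_M\Big(1+\delta J+\int_0^TQ\,dt\Big)\le\frac J2+C_M(1+\delta J).
\]
This bounds $J$ once $C_M\delta\le1/4$.
\end{proof}

Next comes the relative entropy estimate. Put
\[
\Phi(z)=e^z-1-z\ge0,\qquad
D(t)=\int\Big(\frac{\psi_x^2}{v\theta}+\frac{b_x^2}v\Big).
\]

\begin{lemma}\label{lem-basic}
If $\delta_1$ is small enough, then
\begin{equation}\label{basic}
\sup_{0\le t\le T}\int\big(\psi^2+\Phi(a)+\Phi(b)\big)
+\int_0^T\big(D+\|\Gamma W\|^2\big)dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\psi^2/2+c_\nu\Theta H$ with $H=(\gamma-1)\Phi(a)+\Phi(b)$. Since
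$c_\nu b_t=h_t-Ra_t$ and $c_\nu\Theta_t=\Theta S_t-PU_x$,
\[
\eta_t=\psi\psi_t+\zeta h_t-(p-P)va_t+(\Theta S_t-PU_x)H .
\]
Insert \eqref{eq-a} and use $(e^q-1)(e^a-1)=\Phi(b)-\Phi(q)-\Phi(a)$. This gives
\[
\eta_t=\psi\psi_t-(p-P)\psi_x+\zeta h_t
-PU_x\big(\Phi(q)+\gamma\Phi(a)\big)+\Theta S_tH .
\]
By \eqref{P2}, the sum of the last two terms is at most $C_M\delta\omega|W|^2$.
By \eqref{eq-psi} and \eqref{eq-h}, the integral of the first three is
\[
\int(\psi F+\zeta G)-\int(\mu\psi_xa_t+\zeta_xA-\zeta B).
\]
Since $\theta-\zeta=\Theta$, \eqref{convert} and \eqref{eq-a} show that
\[
\mu\psi_xa_t+\zeta_xA-\zeta B
=\Theta\Big(\frac{\mu\psi_x^2}{v\theta}+\frac{\kappa b_x^2}v\Big)
+O(\Gamma|W|\Lambda).
\]
Therefore
\[
\frac d{dt}\int\eta+cD\le
C_M\Big(\delta\int\omega|W|^2+\|\Gamma W\|\|\Lambda\|+\ell\|W\|_\infty\Big).
\]
By \eqref{source} and \eqref{weight}, the time integrals of the right-hand side and
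of $\|\Gamma W\|^2$ are at most $C_M\delta^{1/4}$. Choose $\delta_1$ so that this is
at most $1$, and recall that $\|W(0)\|_{H^1}\le C$.
\end{proof}

This fixes $\delta_1$. The number $M$ will not appear again.

\begin{lemma}\label{lem-v}
On $\mathbb R\times[0,T]$ we have $c\le v\le C$ and
\begin{equation}\label{thetaD}
|b|+\theta\le C(1+D(t)).
\end{equation}
\end{lemma}

\begin{proof}
Fix an interval $I=[k,k+1]$. Since $e^z+|z|\le C(1+\Phi(z))$, \eqref{basic} and
Jensen's inequality give
\begin{equation}\label{means}
\int_I\big(|u|+|a|+|b|\big)dx\le C,\qquad
c\le\int_Iv\,dx\le C,\qquad c\le\int_I\theta\,dx\le C .
\end{equation}
In particular, at each time $|b|\le C$ at some point of $I$. By the Cauchy-Schwarz
inequality,
\[
\int_I|b_x|\,dx\le CD^{1/2},\qquad
\int_I|(e^{b/2})_x|\,dx\le C\big(D\max_Iv\big)^{1/2}.
\]
Hence, on $I$,
\begin{equation}\label{osc}
|b|\le C(1+D),\qquad \theta\le C\big(1+D\max_Iv\big).
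\end{equation}

For $x\in I$ define
\[
\tilde v=v\exp\Big(-\frac1\mu\int_k^xu\,dx'\Big),\qquad
y=\frac{\tilde v}{\int_I\tilde v\,dx}.
\]
Then $\int_Iy\,dx=1$, and $c\le y/v\le C$ by \eqref{means}. The momentum equation
$u_t=(\mu(\ln v)_t-p)_x$ says that $(\ln y)_t-p/\mu$ does not depend on $x\in I$.
Call it $-r(t)$. Then
\begin{equation}\label{ode}
y_t+r(t)y=\beta\theta,\qquad c\le\beta:=\frac{Ry}{\mu v}\le C .
\end{equation}
Integrating over $I$ gives $r=\int_I\beta\theta\,dx$. So $c\le r\le C$ by
\eqref{means}.

Solve \eqref{ode}, recalling that $c\le y(x,0)\le C$. From $r\ge c$ and \eqref{osc},
\[
\max_Iy(t)\le C+C\int_0^te^{-c(t-t')}\big(1+D\max_Iy\big)dt'
\le C+C\int_0^tD\max_Iy\,dt'.
\]
Gronwall's inequality and \eqref{basic} give $y\le C$. From $r\le C$ we get
$y(x,t)\ge e^{-C}y(x,0)$ for $t\le1$. For $t\ge1$, Jensen's inequality, \eqref{osc}
and \eqref{basic} give
\[
y(x,t)\ge c\int_{t-1}^te^{b(x,t')}dt'
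\ge c\exp\Big(\int_{t-1}^tb(x,t')\,dt'\Big)\ge c .
\]
The constants do not depend on $k$. So $c\le v\le C$ everywhere, and \eqref{osc}
becomes \eqref{thetaD}.
\end{proof}

\begin{lemma}\label{lem-theta}
For $0\le t\le T$ we have $c\le\theta\le C$ and $\|\psi_x\|\le C$.
\end{lemma}

\begin{proof}
In terms of the stress $\sigma=\mu u_x/v-p$, the last two equations of \eqref{ns}
are
\begin{equation}\label{stress}
u_t=\sigma_x,\qquad
c_\nu\theta_t-\kappa\Big(\frac{\theta_x}v\Big)_x=\sigma u_x
=\frac v\mu\,\sigma(\sigma+p).
\end{equation}
Put
\[
\tau=\sigma+P,\qquad N=\|\theta\|_\infty\ge\theta_-,\qquad
n=\|1/\theta\|_\infty,\qquad K=1+D+\|\tau\|^2 .
\]
We have $p-P=R\Theta(e^b-e^a)/v$ and $(e^z-1)^2\le C(1+e^z)\Phi(z)$. So
\eqref{basic} and Lemma \ref{lem-v} give the first of the bounds
\begin{equation}\label{aux}
\|p-P\|^2\le CN\le C(1+D),\qquad \|u_x\|^2\le CK,\qquad \|\theta_x\|^2\le CKN^2 .
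\end{equation}
The other two follow from $\mu u_x=v(\tau+p-P)$ and
$\theta_x=\theta(b_x+\Theta_x/\Theta)$. Here and below, derivatives of the profile
are estimated by $\|\Gamma\|\le C$.

\underline{Step 1.} Multiplying $\psi_t=\tau_x-P_x-U_t$ by $\psi$ gives
\[
\frac12\frac d{dt}\|\psi\|^2+\frac1\mu\int v\tau^2
=\int\tau\Big(U_x-\frac v\mu(p-P)\Big)-\int(P_x+U_t)\psi .
\]
Hence $\frac d{dt}\|\psi\|^2+c\|\tau\|^2\le C(1+D)$, and \eqref{basic} yields
\begin{equation}\label{intK}
\int_{t_0}^tK\,dt'\le C\qquad\text{whenever }0\le t-t_0\le1 .
\end{equation}

\underline{Step 2.} Differentiate $v\tau=\mu u_x-R\theta+Pv$ in time. By
\eqref{stress},
\[
(v\tau)_t=\Big(\mu\tau_x-\mu P_x-(\gamma-1)\frac{\kappa\theta_x}v\Big)_x
-(\gamma-1)\tau u_x+\gamma Pu_x+vP_t .
\]
This holds in $L^2(0,T;H^{-1})$, and $\tau\in C([0,T];L^2)\cap L^2(0,T;H^1)$, so we
may test it with $\tau$. Since $\tau(v\tau)_t=\frac12(v\tau^2)_t+\frac12u_x\tau^2$,
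\[
\frac12\frac d{dt}\int v\tau^2+\mu\|\tau_x\|^2
\le C(1+\|\theta_x\|)\|\tau_x\|+C\|u_x\|\|\tau\|\|\tau\|_\infty
+C(1+\|u_x\|)\|\tau\| .
\]
Using $\|\tau\|_\infty\le\|\tau\|+\|\tau_x\|$, \eqref{aux} and Young's inequality,
we obtain
\begin{equation}\label{flux}
\frac d{dt}\int v\tau^2+\mu\|\tau_x\|^2\le CK\big(N^2+\|\tau\|^2\big).
\end{equation}

\underline{Step 3.} The source in \eqref{stress} satisfies
\[
-C\theta^2\le-\frac{vp^2}{4\mu}\le\sigma u_x\le C\big(\|\tau\|\|\tau_x\|+N^2\big).
\]
By the lower bound,
\[
c_\nu\Big(\frac1\theta\Big)_t-\kappa\Big(\frac{(1/\theta)_x}v\Big)_x
=-\frac{\sigma u_x}{\theta^2}-\frac{2\kappa\theta_x^2}{v\theta^3}\le C .
\]
Lemma \ref{lem-max} now shows that the continuous functions $n$ and $N$ satisfy
$n'\le C$ and $N'\le C(\|\tau\|\|\tau_x\|+N^2)$ in the sense of distributions.
Multiply the second inequality by $2N$, which is justified by mollifying in $t$.
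Since $N\le CK$, we get
\[
(N^2)'\le\mu\|\tau_x\|^2+CKN^2 .
\]
Adding \eqref{flux}, we find that $Y=N^2+n+\int v\tau^2$ satisfies
\begin{equation}\label{gronwall}
Y'\le CKY .
\end{equation}

Given $t\in[0,T]$, there is $t_0\ge0$ with $0\le t-t_0\le1$ and $D(t_0)\le C$.
Indeed, take $t_0=0$ if $t\le1$, and use \eqref{basic} otherwise. At time $t_0$,
\eqref{thetaD} bounds $N$ and $n$. Moreover $\|\psi_x\|^2\le CND\le C$ and
$\|p-P\|\le C$ at that time, so $Y(t_0)\le C$. Now \eqref{intK} and
\eqref{gronwall} give $Y(t)\le C$. This bounds $\theta$, $1/\theta$ and $\|\tau\|$,
and hence the $L^2$ norm of $\psi_x=v(\tau+p-P)/\mu-U_x$.
\end{proof}

From now on the constants in $O(\cdot)$ are at most $C$, and \eqref{basic} bounds
$\|W\|$ and $\int_0^T\|(\psi_x,b_x)\|^2dt$. The remaining estimates are the usual
ones.

\begin{lemma}\label{lem-high}
We have
\[
\sup_{0\le t\le T}\|(a_x,\zeta_x)\|^2
+\int_0^T\|(\Lambda,\psi_{xx},\zeta_{xx},\psi_t,\zeta_t)\|^2dt\le C .
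\]
\end{lemma}

\begin{proof}
Following Kanel' \cite{Kanel} (see also \cite{MN92}), multiply \eqref{eq-psi} by
$a_x$. Since $(p-P)_x=p(b_x-a_x)+O(\Gamma|W|)$,
\begin{align*}
\frac d{dt}\int\Big(\frac\mu2a_x^2-\psi a_x\Big)
&=\int\Big(\psi_xa_t+\big((p-P)_x-F\big)a_x\Big)\\
&\le-c\|a_x\|^2+C\big(D+\|\Gamma W\|^2+\ell^2\big).
\end{align*}
By \eqref{basic}, this gives $\|a_x\|\le C$ and $\iint\Lambda^2\le C$.

Next expand the derivatives in \eqref{eq-psi} and in
\[
c_\nu\zeta_t+pu_x-PU_x=\kappa\Big(\frac{\theta_x}v-\frac{\Theta_x}V\Big)_x
+\mu\Big(\frac{u_x^2}v-\frac{U_x^2}V\Big)+\Theta G .
\]
Since $\Gamma\le C$, the result is
\[
\Big|\psi_t-\frac\mu v\psi_{xx}\Big|+\Big|c_\nu\zeta_t-\frac\kappa v\zeta_{xx}\Big|
\le C\big(\Lambda+|(F,G)|+|(a_x,\psi_x)|\,|(\psi_x,\zeta_x)|\big).
\]
We already know that $\|(a_x,\psi_x)\|\le C$ and $|(\psi_x,\zeta_x)|\le C\Lambda$.
So the squared $L^2$ norm of the right-hand side is at most
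\[
C\big(\|\Lambda\|^2+\ell^2+\|\Lambda\|\|(\psi_{xx},\zeta_{xx})\|\big).
\]
Multiplying the two equations by $-\psi_{xx}$ and $-\zeta_{xx}$, we obtain
\[
\frac d{dt}\int(\psi_x^2+c_\nu\zeta_x^2)+c\|(\psi_{xx},\zeta_{xx})\|^2
\le C\big(\|\Lambda\|^2+\ell^2\big).
\]
Integrate in time. The bound on $(\psi_t,\zeta_t)$ then follows from the equations.
\end{proof}

Lemmas \ref{lem-basic}--\ref{lem-high} and \eqref{convert} give \eqref{apriori},
with a constant independent of $M$. This proves Proposition \ref{prop} and Theorem
\ref{theorem1}. \qed

\section{Proof of Theorem \ref{theorem2}}

By Section 3, it is enough to verify \eqref{P1}--\eqref{P4} for the profile $Z$ in
\eqref{ansatz}. Each of $Z_-^r$, $Z^{cd}$, $Z_+^r$ has these properties by Lemmas
\ref{lem-contact} and \ref{lem-rare}, and \eqref{P1} for $Z$ follows by addition.
For the others we use, as in \cite{HLM}, that the three waves separate.

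Let $c_*=|\lambda_-(v_-)|/3$, so that $\pm w_\pm\ge2c_*$ for small $\delta$, and set
\[
\Omega_-=\{x<-c_*t\},\qquad \Omega_c=\{|x|\le c_*t\},\qquad \Omega_+=\{x>c_*t\}.
\]
Call a function $g$ \emph{negligible} on a set if
$|g|+|g_x|+|g_{xx}|+|g_t|\le C\delta e^{-c(|x|+t)}$ there.

Outside $\Omega_+$, the foot of the characteristic of $w_+$ satisfies
$x_0\le x-2c_*t\le-c(|x|+t)$. Since $|w_0(x_0)-w_l|+w_0'(x_0)\le C\delta e^{2x_0}$,
\eqref{char} shows that $Z_+^r-z_+^m$ is negligible there. In the same way,
$Z_-^r-z_-^m$ is negligible outside $\Omega_-$. In $\Omega_\pm$ we have
$x^2/(1+t)\ge c(|x|+t)-C$, so $Z^{cd}-z_\pm^m$ is negligible there by \eqref{gauss}.

Thus, up to a negligible function, $Z$ equals $Z_-^r$ in $\Omega_-$, $Z^{cd}$ in
$\Omega_c$, and $Z_+^r$ in $\Omega_+$. The quantities $U_x$, $S_t$, $\Gamma$, $F$,
$G$ are Lipschitz functions of $(Z,Z_x,Z_{xx},Z_t)$ on the compact range in
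question. In each region they therefore differ from those of the corresponding
single wave by at most $C\delta e^{-c(|x|+t)}$. This error is bounded by
$C\delta\omega$, and its $L^1$ and $L^2$ norms in $x$ are bounded by $C\ell$. Hence
$Z$ satisfies \eqref{P2}--\eqref{P4}, and Theorem \ref{theorem2} follows. \qed

\small
\begin{thebibliography}{99}

\bibitem{AKM} S. N. Antontsev, A. V. Kazhikhov and V. N. Monakhov,
\emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids},
North-Holland, Amsterdam, 1990.

\bibitem{Hoff} D. Hoff,
\emph{Global solutions of the Navier-Stokes equations for multidimensional
compressible flow with discontinuous initial data},
J. Differential Equations, \textbf{120} (1995), 215--254.

\bibitem{Hong} H. Hong,
\emph{Global stability of viscous contact wave for 1-D compressible Navier-Stokes
equations}, J. Differential Equations, \textbf{252} (2012), 3482--3505.

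\bibitem{HL} L. Hsiao and T.-P. Liu,
\emph{Nonlinear diffusive phenomena of nonlinear hyperbolic systems},
Chinese Ann. Math. Ser. B, \textbf{14} (1993), 465--480.

\bibitem{HLM} F. M. Huang, J. Li and A. Matsumura,
\emph{Asymptotic stability of combination of viscous contact wave with rarefaction
waves for one-dimensional compressible Navier-Stokes system},
Arch. Ration. Mech. Anal., \textbf{197} (2010), 89--116.

\bibitem{HMS} F. M. Huang, A. Matsumura and X. D. Shi,
\emph{On the stability of contact discontinuity for compressible Navier-Stokes
equations with free boundary}, Osaka J. Math., \textbf{41} (2004), 193--210.

\bibitem{HMX} F. M. Huang, A. Matsumura and Z. P. Xin,
\emph{Stability of contact discontinuities for the 1-D compressible Navier-Stokes
equations}, Arch. Ration. Mech. Anal., \textbf{179} (2006), 55--77.

\bibitem{HW} F. M. Huang and T. Wang,
\emph{Stability of superposition of viscous contact wave and rarefaction waves for
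compressible Navier-Stokes system},
Indiana Univ. Math. J., \textbf{65} (2016), 1833--1875; arXiv:1502.00211.

\bibitem{HXY} F. M. Huang, Z. P. Xin and T. Yang,
\emph{Contact discontinuity with general perturbations for gas motions},
Adv. Math., \textbf{219} (2008), 1246--1297.

\bibitem{HZ} F. M. Huang and H. J. Zhao,
\emph{On the global stability of contact discontinuity for compressible
Navier-Stokes equations}, Rend. Sem. Mat. Univ. Padova, \textbf{109} (2003), 283--305.

\bibitem{J1} S. Jiang,
\emph{Large-time behavior of solutions to the equations of a one-dimensional viscous
polytropic ideal gas in unbounded domains},
Comm. Math. Phys., \textbf{200} (1999), 181--193.

\bibitem{J2} S. Jiang,
\emph{Remarks on the asymptotic behaviour of solutions to the compressible
Navier-Stokes equations in the half-line},
Proc. Roy. Soc. Edinburgh Sect. A, \textbf{132} (2002), 627--638.

\bibitem{Kanel} Ya. I. Kanel',
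\emph{On a model system of equations of one-dimensional gas motion},
Differential Equations, \textbf{4} (1968), 374--380.

\bibitem{Ka} A. V. Kazhikhov,
\emph{Cauchy problem for viscous gas equations},
Siberian Math. J., \textbf{23} (1982), 44--49.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin,
\emph{Unique global solution with respect to time of initial boundary value problems
for one-dimensional equations of a viscous gas},
J. Appl. Math. Mech., \textbf{41} (1977), 273--282.

\bibitem{LL} Jing Li and Z. L. Liang,
\emph{Some uniform estimates and large-time behavior of solutions to one-dimensional
compressible Navier-Stokes system in unbounded domains with large data},
Arch. Ration. Mech. Anal., \textbf{220} (2016), 1195--1208.

\bibitem{LiLiu} Jing Li and Z. Liu,
\emph{Stability and optimal decay of viscous contact waves under large
perturbations}, arXiv:2611.11528.

\bibitem{JLi} Jinkai Li,
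\emph{Global well-posedness of the 1D compressible Navier-Stokes equations with
constant heat conductivity and nonnegative density}, arXiv:1801.09395.

\bibitem{LX} Jinkai Li and Z. P. Xin,
\emph{Entropy-bounded solutions to the compressible Navier-Stokes equations: with
far field vacuum}, arXiv:1710.06571.

\bibitem{MN86} A. Matsumura and K. Nishihara,
\emph{Asymptotics toward the rarefaction waves of the solutions of a one-dimensional
model system for compressible viscous gas},
Japan J. Appl. Math., \textbf{3} (1986), 1--13.

\bibitem{MN92} A. Matsumura and K. Nishihara,
\emph{Global stability of the rarefaction wave of a one-dimensional model system for
compressible viscous gas}, Comm. Math. Phys., \textbf{144} (1992), 325--335.

\bibitem{NYZ} K. Nishihara, T. Yang and H. J. Zhao,
\emph{Nonlinear stability of strong rarefaction waves for compressible Navier-Stokes
equations}, SIAM J. Math. Anal., \textbf{35} (2004), 1561--1597.

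\bibitem{PSW} Y. Peng, X. D. Shi and Y. Wu,
\emph{Nonlinear stability for the superposition of viscous contact wave and
rarefaction waves to non-isentropic compressible Navier-Stokes system with general
initial perturbations}, arXiv:2403.15663.

\bibitem{Sm} J. Smoller,
\emph{Shock Waves and Reaction-Diffusion Equations}, 2nd ed., Springer, New York, 1994.

\bibitem{Te} R. Temam,
\emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed.,
Springer, New York, 1997.

\bibitem{WZ} H. Wang and R. Zhang,
\emph{Global stability of superposition of viscous contact wave and rarefaction waves
for compressible Navier-Stokes system with temperature-dependent transport
coefficients and large data}, arXiv:2609.24700.

\end{thebibliography}
\end{document}
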